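\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\title[Neighborliness of projective toric manifolds]{The sharp bound on the neighborliness of projective toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the fan of a smooth projective toric variety of dimension $n$ and any Picard number at least three has a primitive collection with at most $2(n+3)/5$ elements.
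The bound is optimal in every dimension.
It follows that the conjecture of Gretenkort, Kleinschmidt, and Sturmfels on neighborly polytopes holds for projective toric manifolds in every dimension $n\geq4$ except $5$ and $7$, where it fails.
We also obtain restrictions on Betti numbers and on regular unimodular triangulations, and we construct $k$-neighborly projective toric manifolds whose Picard number is exponential in the dimension.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem of toric geometry is to understand what non-singularity means for the combinatorics of a fan.
Every simplicial polytope is combinatorially equivalent to one that defines a projective toric orbifold, and Stanley \cite{Stanley} used this to prove the necessity part of the $g$-theorem.
For \emph{toric manifolds}, that is, complete non-singular toric varieties, neither the simplicial spheres nor the Betti numbers that occur are known.

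Most of our knowledge comes from classification.
The fan of an $n$-dimensional toric manifold with Picard number~$p$ has $n+p$ rays, and its cones form a simplicial sphere $K$, the \emph{underlying complex}.
Kleinschmidt \cite{Kleinschmidt} treated $p=2$, and Batyrev \cite{Batyrev} treated $p=3$.
Recently Choi, Jang, and Vall\'ee \cite{CJV} treated $p=4$ by a computation based on the wedge method of Choi and Park \cite{CP}.
For the enumeration of candidate spheres with $p=5$, see \cite{CV}.

The natural test cases for a general theory are the spheres with the most faces.
Let $\delta(K)$ be the smallest size of a non-face of $K$.
This is also the smallest size of a primitive collection, and the codimension of the locus removed from $\mathbb{C}^{n+p}$ in the quotient construction of the variety.
The complex is \emph{$k$-neighborly} if $\delta(K)>k$, and \emph{neighborly} if it is $\lfloor n/2\rfloor$-neighborly.
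Projective toric orbifolds with $p\geq2$ satisfy
\begin{equation}\label{eq:classical}
  \delta(K)\leq \lfloor n/2\rfloor+1;
\end{equation}
see Batyrev and Cox \cite[Section~2]{BC}.
Cyclic polytopes give equality for every such $p$.
For $p=2$, products of two projective spaces give equality as well.

In 1990, Gretenkort, Kleinschmidt, and Sturmfels \cite{GKS} showed that essentially no cyclic polytope supports a toric manifold.
They conjectured that, for $n\geq4$, no neighborly $n$-polytope with at least $n+3$ vertices does.
The topological analogue is false, since many neighborly polytopes support quasitoric manifolds \cite{Hasui,BM}.
The conjecture itself is also false: the classification in \cite{CJV} contains three neighborly polytopes with $n=5$ and $p=4$.
This leaves open whether such examples are typical or exceptional, and more generally how neighborly a toric manifold can be.

In this paper, we answer both questions for projective toric manifolds.
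Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:main}
  \delta(K)\leq \frac{2(n+3)}{5}\qquad\text{for every Picard number } p\geq3,
\end{equation}
and Proposition~\ref{prop:sharp} shows that the integer part of the right-hand side is attained in every dimension.
Thus non-singularity lowers the constant $1/2$ in \eqref{eq:classical} to exactly $2/5$.
For $p=3$, the inequality can be read off from Batyrev's classification, where the extremal examples are wedges of a pentagon.
We show that the pattern formed by the five diagonals of a pentagon persists for all~$p$: there are five non-faces, contained in a set of $n+3$ vertices, that cover no vertex more than twice.

The proof uses no classification and no computer.
It selects three linear relations among the rays by three successive minimizations on the moment polytope.
The first is the usual choice of a curve of minimal degree in toric Mori theory \cite{Reid,Casagrande}.
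The other two are minimal only relative to the earlier choices, and so they involve few new rays however large $p$ is.

As a consequence, a neighborly projective toric manifold with $n\geq4$ and $p\geq3$ exists if and only if $n=5$ or $n=7$; see Theorem~\ref{thm:GKS}.
In particular, the projective case of the conjecture is true in all even dimensions.
The final section also contains new inequalities for Betti numbers and examples with large Picard number.
Our argument needs projectivity, and we do not settle the conjecture for non-projective toric manifolds.

\section{Projective toric manifolds through their polyhedra}
Let $[m]=\{1,\dots,m\}$.
Given vectors $\lambda_1,\dots,\lambda_m\in\Z^n$ and real numbers $c_1,\dots,c_m$, put
$$
  x_v(y)=\langle y,\lambda_v\rangle+c_v, \qquad Q=\{y\in\R^n\mid x_v(y)\geq0\text{ for all }v\in[m]\}.
$$
We assume that each inequality defines a facet of $Q$.
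We call $Q$ a \emph{Delzant polyhedron} if it has a vertex and if, at each vertex, exactly $n$ of the functions $x_v$ vanish and the corresponding vectors $\lambda_v$ form a basis of $\Z^n$.
Its \emph{underlying complex} $K$ consists of the sets $\sigma\subseteq[m]$ such that the functions $x_v$, $v\in\sigma$, have a common zero on $Q$.
Its \emph{Picard number} is $p=m-n$.

The fans of projective toric manifolds are exactly the normal fans of bounded Delzant polyhedra, and the underlying complexes and Picard numbers agree; see \cite{CLS}.
We will not need boundedness in the proof of \eqref{eq:main}.

A \emph{relation} is a function $R\colon[m]\to\Z$ with $\sum_vR(v)\lambda_v=0$.
The function $\sum_vR(v)x_v$ is then constant on $\R^n$, and its value is the \emph{degree} $\deg R$.
We write
$$
  R^+=\{v\in[m]\mid R(v)>0\}.
$$

\begin{lemma}\label{lem:nonface}
If $\deg R>0$, then $R^+$ is a non-face of $K$.
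\end{lemma}
\begin{proof}
At a point of $Q$ where $x_v=0$ for all $v\in R^+$, we would have $\sum_vR(v)x_v\leq0$.
\end{proof}

For a vertex $q$ of $Q$, let
$$
  B(q)=\{v\in[m]\mid x_v(q)>0\}.
$$
This set has $p$ elements and determines $q$.
The vectors $\lambda_v$ with $v\notin B(q)$ form a basis of $\Z^n$, so every function $B(q)\to\Z$ extends to a unique relation.
For $b\in B(q)$, let $R_{q,b}$ be the relation that equals $1$ at $b$ and vanishes on $B(q)\setminus\{b\}$.
Evaluating at $q$ gives
\begin{equation}\label{eq:degree}
  \deg R_{q,b}=x_b(q)>0.
\end{equation}

Let $b\in B(q)$ and $v\notin B(q)$.
We say that $b$ \emph{blocks} $v$ at $q$ if there is a vertex $q'$ with
$$
  B(q')=(B(q)\setminus\{b\})\cup\{v\}.
$$
The next lemma is the pivot step of the simplex method, together with the standard fact that non-singularity forces the pivot entry to be $1$.

\begin{lemma}\label{lem:pivot}
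Let $q$ be a vertex of $Q$, and let $v\notin B(q)$.
\begin{enumerate}
  \item At most one element of $B(q)$ blocks $v$ at $q$. Such an element exists if $R_{q,b}(v)>0$ for some $b\in B(q)$.
  \item Suppose that $b'$ blocks $v$ at $q$, and let $q'$ be the corresponding vertex. Then $R_{q,b'}(v)=1$, and
  $$
    x_b(q')=x_b(q)-R_{q,b}(v)\,x_{b'}(q)\qquad\text{for all }b\in B(q).
  $$
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the line on which $x_w=0$ for all $w\notin B(q)\cup\{v\}$, with parameter $t=x_v$.
By \eqref{eq:degree}, on this line we have
$$
  x_b=x_b(q)-R_{q,b}(v)\,t\qquad\text{for all }b\in B(q).
$$
Its intersection with $Q$ is an edge starting at $q$, and this edge is bounded if and only if some $R_{q,b}(v)$ is positive.
An element $b'\in B(q)$ blocks $v$ if and only if the edge has a second endpoint $q'$ and $x_{b'}(q')=0$.
Since exactly $n$ of the functions vanish at a vertex, this proves~(1).

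Replacing $\lambda_v$ by $\lambda_{b'}$ turns the basis at $q$ into the basis at $q'$, and the determinant of this change of basis is $\pm R_{q,b'}(v)$.
As $R_{q,b'}(v)>0$, we obtain $R_{q,b'}(v)=1$.
Hence $t=x_{b'}(q)$ at $q'$, which proves~(2).
\end{proof}

Finally, we recall the wedge operation; see \cite{BBCG,CP}.
If $Q$ is a Delzant polytope and $v\in[m]$, then
$$
  \{(y,t)\in\R^{n+1}\mid t\geq0,\ x_v(y)-t\geq0,\ x_w(y)\geq0\text{ for all }w\neq v\}
$$
is a Delzant polytope with the same Picard number.
The minimal non-faces of its underlying complex are obtained from those of $K$ by replacing $v$, wherever it occurs, with two vertices $v$ and~$v'$.

\section{Simplex relations}
Let $Q$ be a Delzant polyhedron.
We call $R_{q,b}$ a \emph{simplex relation at $q$} if $b$ blocks, at $q$, every element of $R_{q,b}^+\setminus\{b\}$.
In this case, $q$ and the neighboring vertices obtained in this way span a simplex face of $Q$.
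Such relations are a local form of Batyrev's extremal primitive relations \cite{Batyrev}; we do not require them to be extremal in the cone of curves.

\begin{lemma}\label{lem:simplex}
Let $R=R_{q,b}$ be a simplex relation at $q$.
\begin{enumerate}
  \item $R(v)\leq1$ for all $v\in[m]$.
  \item For each $v\in R^+$, there is a vertex $q'$ with $B(q')=(B(q)\setminus\{b\})\cup\{v\}$.
  \item If $b'\neq b$ and $R_{q,b'}$ is also a simplex relation at $q$, then $R^+\cap R_{q,b'}^+=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from Lemma~\ref{lem:pivot}(2), and (2) follows from the definition.
For (3), the two sets meet $B(q)$ in $\{b\}$ and $\{b'\}$, respectively.
A common element outside $B(q)$ would be blocked by both $b$ and $b'$, contrary to Lemma~\ref{lem:pivot}(1).
\end{proof}

Let $F\subseteq[m]$ be a non-empty set that is contained in $B(q)$ for at least one vertex $q$.
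Consider all pairs $(q,b)$, where $q$ is a vertex with $F\subseteq B(q)$ and $b\in F$.
We call such a pair \emph{$F$-minimal} if $x_b(q)$ is as small as possible.

\begin{lemma}\label{lem:minimal}
If $(q,b)$ is $F$-minimal, then $R_{q,b}$ is a simplex relation at $q$.
\end{lemma}
\begin{proof}
Let $v\notin B(q)$ satisfy $R_{q,b}(v)>0$.
By Lemma~\ref{lem:pivot}, some $b'$ blocks $v$; let $q'$ be the corresponding vertex.
Suppose that $b'\neq b$.
Then
$$
  0<x_b(q')=x_b(q)-R_{q,b}(v)\,x_{b'}(q).
$$
Since $R_{q,b}(v)$ is a positive integer, we obtain both $x_{b'}(q)<x_b(q)$ and $x_b(q')<x_b(q)$.
If $b'\in F$, the first inequality contradicts minimality.
If $b'\notin F$, then $F\subseteq B(q')$, and the second inequality contradicts minimality.
\end{proof}

Let $h$ be the smallest positive value that any of the functions $x_v$ takes at any vertex of $Q$.
Applying Lemma~\ref{lem:minimal} with $F=B(q)$, we see that
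\begin{equation}\label{eq:shortest}
  \text{if }\deg R_{q,b}=h,\text{ then }R_{q,b}\text{ is a simplex relation at }q.
\end{equation}

\begin{example}\label{ex:pentagon}
Let $Q$ be the pentagon in the $(s,t)$-plane given by
$$
  x_1=s,\qquad x_2=s+t-1,\qquad x_3=t,\qquad x_4=3-s,\qquad x_5=4-t.
$$
Here $h=1$ is the value of $x_1$ at $q=(1,0)$, and $B(q)=\{1,4,5\}$.
The pair $(q,4)$ is $\{4,5\}$-minimal, and the pair $((0,1),5)$ is $\{5\}$-minimal.
The three corresponding simplex relations are
$$
  R_1=(1,-1,1,0,0),\qquad R_2=(0,1,-1,1,0),\qquad R_3=(-1,1,0,0,1).
$$
The positive parts of $R_1$, $R_2$, $R_3$, $R_1+R_2$, and $R_1+R_3$ are
$$
  \{1,3\},\quad\{2,4\},\quad\{2,5\},\quad\{1,4\},\quad\{3,5\}.
$$
These are the five minimal non-faces of the pentagon.
\end{example}

\section{Non-faces in Picard number at least $3$}
We now show that the procedure of Example~\ref{ex:pentagon} works for every Delzant polyhedron with $p\geq3$.

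\begin{theorem}\label{thm:main}
Let $K$ be the underlying complex of an $n$-dimensional projective toric manifold, or more generally of an $n$-dimensional Delzant polyhedron, with Picard number $p\geq3$.
Then there is a set $W$ of $n+3$ vertices of $K$ that contains either
\begin{enumerate}
  \item[(a)] three pairwise disjoint non-faces, or
  \item[(b)] five non-faces such that no vertex belongs to more than two of them.
\end{enumerate}
In particular, $5\,\delta(K)\leq2(n+3)$.
\end{theorem}

\begin{proof}
Choose a vertex $q_1$ and $b_1\in B(q_1)$ with $x_{b_1}(q_1)=h$, and put $F_1=B(q_1)\setminus\{b_1\}$.
Choose an $F_1$-minimal pair $(q_2,b_2)$, and put $F_2=F_1\setminus\{b_2\}$.
The set $F_2$ is non-empty because $p\geq3$.
Choose an $F_2$-minimal pair $(q_3,b_3)$, and put $F_3=F_2\setminus\{b_3\}$.
For $i=1,2,3$, let
$$
  R_i=R_{q_i,b_i},\qquad P_i=R_i^+.
$$
By \eqref{eq:shortest} and Lemma~\ref{lem:minimal}, $R_i$ is a simplex relation at $q_i$.
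Thus $R_i$ has positive degree, equals $1$ on $P_i$, and is non-positive elsewhere.
It also vanishes on $F_i$.
Hence all three relations are supported on $W=[m]\setminus F_3$, which has $m-(p-3)=n+3$ elements.

For distinct $u,w\notin F_2$, we denote by $[u,w]$ the vertex $q$ of $Q$ with $B(q)=F_2\cup\{u,w\}$, if there is one.

\medskip\noindent
\emph{Step 1. The sets $P_1$ and $P_2$ are disjoint.}

Write $B(q_2)=F_1\cup\{a\}$, so that $q_2=[a,b_2]$.
Since $R_1$ vanishes on $F_1$, evaluation at $q_2$ gives $h=R_1(a)\,x_a(q_2)$.
Therefore $a\in P_1$, and $R_1=R_{q_2,a}$.
By \eqref{eq:shortest}, $R_1$ is a simplex relation at $q_2$.
So is $R_2$, and Lemma~\ref{lem:simplex}(3) gives $P_1\cap P_2=\varnothing$.

We put
$$
  A_1=\{v\in P_1\mid R_2(v)=0\},\qquad A_2=\{v\in P_2\mid R_1(v)=0\}.
$$

\medskip\noindent
\emph{Step 2. The vertex $[u,w]$ exists for every}
\begin{equation}\label{eq:pairs}
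  (u,w)\in(P_1\times A_2)\cup(A_1\times P_2),
\end{equation}
\emph{and every vertex $q$ with $F_2\subseteq B(q)$ is of this form.}

Let $w\in A_2$.
Since $R_2$ is a simplex relation at $q_2=[a,b_2]$, the vertex $q=[a,w]$ exists.
The relation $R_1$ equals $1$ at $a$ and vanishes on $F_2\cup\{w\}$, so $R_1=R_{q,a}$.
By \eqref{eq:shortest}, it is a simplex relation at $q$.
Hence $[u,w]$ exists for all $u\in P_1$.

Let $u\in A_1$.
Since $R_1$ is a simplex relation at $q_2$, the vertex $q=[u,b_2]$ exists.
The relation $R_2$ equals $1$ at $b_2$ and vanishes on $F_2\cup\{u\}$, so $R_2=R_{q,b_2}$.
We have $F_1\subseteq B(q)$ and $x_{b_2}(q)=\deg R_2=x_{b_2}(q_2)$, so the pair $(q,b_2)$ is $F_1$-minimal.
By Lemma~\ref{lem:minimal}, $R_2$ is a simplex relation at $q$.
Hence $[u,w]$ exists for all $w\in P_2$.

Conversely, let $q$ be a vertex with $B(q)=F_2\cup\{u,w\}$.
Then
$$
  0<\deg R_i=R_i(u)\,x_u(q)+R_i(w)\,x_w(q)\qquad\text{for }i=1,2.
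$$
Thus both $P_1$ and $P_2$ meet $\{u,w\}$.
By Step~1, we may assume that $u\in P_1$ and $w\in P_2$, and then $\alpha=-R_2(u)$ and $\beta=-R_1(w)$ are non-negative integers.
The two inequalities become $x_u(q)>\beta x_w(q)$ and $x_w(q)>\alpha x_u(q)$, so $\alpha\beta<1$.
Therefore $\alpha=0$ or $\beta=0$, which is \eqref{eq:pairs}.

\medskip\noindent
\emph{Step 3. Let $q=[u,w]$ be as in \eqref{eq:pairs}, and suppose that $R_3(u)=R_3(w)=0$. Then}
\begin{align}
  w\in A_2&\ \Longrightarrow\ P_3\cap(P_1\cup A_2)=\varnothing,\label{eq:first}\\
  u\in A_1&\ \Longrightarrow\ P_3\cap(P_2\cup A_1)=\varnothing.\label{eq:second}
\end{align}

The hypothesis gives $R_3=R_{q,b_3}$, so $x_{b_3}(q)=\deg R_3=x_{b_3}(q_3)$.
Thus $(q,b_3)$ is $F_2$-minimal, and by Lemma~\ref{lem:minimal} every element of $P_3\setminus\{b_3\}$ is blocked by $b_3$ at $q$.
Suppose that $w\in A_2$.
By Step~2, every element of $P_1\setminus\{u\}$ is blocked by $u$ at $q$, and every element of $A_2\setminus\{w\}$ is blocked by $w$ at $q$.
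These elements lie outside $B(q)$, so by Lemma~\ref{lem:pivot}(1) none of them belongs to $P_3$.
Neither do $u$ and $w$, by hypothesis.
This proves \eqref{eq:first}.
The proof of \eqref{eq:second} is the same, with $A_1\times P_2$ in place of $P_1\times A_2$.

\medskip\noindent
\emph{Step 4. Construction of the non-faces.}

By Step~2, we have $q_3=[u,w]$ for a pair as in \eqref{eq:pairs}, and $R_3(u)=R_3(w)=0$ by the definition of $R_3$.
From now on we use only the conclusions of Steps~1--3 and the fact that the $R_i$ have positive degree, are supported on $W$, and take values at most $1$.
All of these are symmetric in the indices $1$ and $2$.
We may therefore assume that $w\in A_2$, and \eqref{eq:first} gives
\begin{equation}\label{eq:disjoint}
  P_3\cap P_1=\varnothing,\qquad P_3\cap A_2=\varnothing.
\end{equation}

Suppose first that $R_3(u')=0$ for some $u'\in A_1$.
Applying \eqref{eq:second} to the vertex $[u',w]$, we obtain $P_3\cap P_2=\varnothing$.
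Then $P_1$, $P_2$, $P_3$ are pairwise disjoint, and (a) holds by Lemma~\ref{lem:nonface}.

Suppose now that $R_3$ does not vanish at any element of $A_1$.
By Lemma~\ref{lem:nonface}, the five sets
$$
  P_1,\qquad P_2,\qquad P_3,\qquad P_{12}=(R_1+R_2)^+,\qquad P_{13}=(R_1+R_3)^+
$$
are non-faces contained in $W$.
Let $v\in W$.
\begin{itemize}
  \item If $R_1(v)=1$, then $v\in P_1$ and $v\notin P_2\cup P_3$. For $i=2,3$, we have $v\in P_{1i}$ if and only if $R_i(v)=0$. By our assumption, this holds for at most one $i$.
  \item If $R_1(v)=0$, then $v\notin P_1$. For $i=2,3$, we have $v\in P_{1i}$ if and only if $v\in P_i$. If $v\in P_2$, then $v\in A_2$, and so $v\notin P_3$ by \eqref{eq:disjoint}.
  \item If $R_1(v)\leq-1$, then $v$ belongs to none of $P_1$, $P_{12}$, $P_{13}$, because $R_2(v)\leq1$ and $R_3(v)\leq1$.
\end{itemize}
In each case $v$ belongs to at most two of the five sets, so (b) holds.

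Finally, (a) gives $\delta(K)\leq(n+3)/3$, and (b) gives $\delta(K)\leq2(n+3)/5$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $n\geq2$, there is an $n$-dimensional projective toric manifold with Picard number $3$ whose underlying complex satisfies $\delta(K)=\lfloor2(n+3)/5\rfloor$.
\end{proposition}
\begin{proof}
The minimal non-faces in Example~\ref{ex:pentagon} form a cycle of length five.
Relabel the vertices by $\Z/5\Z$ so that these non-faces are the sets $\{i,i+1\}$.
Put $m=n+3$ and
$$
  j_i=\lfloor im/5\rfloor-\lfloor(i-1)m/5\rfloor.
$$
These positive integers depend only on $i$ modulo $5$, and the five of them add up to $m$.
Apply the wedge operation $j_i-1$ times at the vertex $i$, for each $i$.
We obtain a Delzant polytope with $m$ facets and Picard number $3$, whose minimal non-faces have sizes
$$
  j_i+j_{i+1}=\lfloor(i+1)m/5\rfloor-\lfloor(i-1)m/5\rfloor\geq\lfloor2m/5\rfloor.
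$$
Theorem~\ref{thm:main} gives the reverse inequality for $\delta(K)$.
\end{proof}

\begin{remark}
Toric manifolds with $p\leq3$ are projective by a theorem of Kleinschmidt and Sturmfels \cite{KS}, so projectivity is no restriction in Theorem~\ref{thm:main} when $p=3$.
The varieties in Proposition~\ref{prop:sharp} belong to Batyrev's list \cite{Batyrev}, and the alternatives (a) and (b) generalize his two cases of three and five primitive collections.
\end{remark}

\section{Applications}
\subsection{Neighborly projective toric manifolds}
We call a toric manifold $k$-neighborly, or neighborly, if its underlying complex is so.

\begin{theorem}\label{thm:GKS}
Let $n\geq2$ and $k\geq1$.
There is an $n$-dimensional $k$-neighborly projective toric manifold with Picard number at least $3$ if and only if $5k\leq2n+1$.
In particular, for $n\geq4$, a neighborly $n$-polytope with at least $n+3$ vertices that supports a projective toric manifold exists if and only if $n=5$ or $n=7$.
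\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}, such a manifold exists if and only if $5(k+1)\leq2(n+3)$.
For $n=2k$, this inequality says that $k\leq1$.
For $n=2k+1$, it says that $k\leq3$.
\end{proof}

The largest possible values of $k$ in low dimensions, for $p\geq3$, are as follows:
\begin{center}
\begin{tabular}{l*{11}{c}}
\toprule
$n$ & 4&5&6&7&8&9&10&11&12&13&14\\
\midrule
projective toric orbifolds & 2&2&3&3&4&4&5&5&6&6&7\\
projective toric manifolds & 1&2&2&3&3&3&4&4&5&5&5\\
\bottomrule
\end{tabular}
\end{center}
For instance, every smooth projective toric fourfold with Picard number at least $3$ contains two disjoint torus-invariant prime divisors.

\subsection{Betti numbers}
Let $X$ be an $n$-dimensional projective toric orbifold with Picard number $p\geq2$, and put $g_j=b_{2j}(X)-b_{2j-2}(X)$ for $1\leq j\leq n/2$.
The $g$-theorem gives $g_j\leq\binom{p+j-2}{p-2}$, with equality for neighborly polytopes.
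The question of which $g$-vectors occur in the non-singular case is discussed in \cite{GKS} and posed in \cite[Question~7.2]{Wilfong}.
We obtain a further necessary condition for $n=4$, for $n=6$, and for all $n\geq8$.

\begin{proposition}
Let $X$ be an $n$-dimensional projective toric manifold with Picard number $p\geq3$, and let $d=\lfloor2(n+3)/5\rfloor$.
Then
$$
  g_j\leq\binom{p+j-2}{p-2}-\binom{p+j-d-2}{p-2}\qquad\text{for all } d\leq j\leq n/2.
$$
\end{proposition}
\begin{proof}
By the Danilov--Jurkiewicz theorem \cite[Chapter~12]{CLS}, the ring $H^*(X;\R)$ is a quotient of the polynomial ring $S=\operatorname{Sym}H^2(X;\R)$ in $p$ variables.
The kernel is generated by the products $\prod_{v\in P}D_v$, where $P$ is a non-face of $K$ and $D_v\neq0$ is the class of the invariant divisor corresponding to $v$.
Choose an ample class $\omega$ that is not proportional to any $D_v$.
By the hard Lefschetz theorem, $g_j$ is the dimension of $H^{2j}(X;\R)/\omega H^{2j-2}(X;\R)$.

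The ring $S/(\omega)$ is a polynomial ring in $p-1$ variables in which every $D_v$ is non-zero.
By Theorem~\ref{thm:main}, the kernel of $S/(\omega)\to H^*(X;\R)/(\omega)$ contains a non-zero form of degree at most $d$, and hence one of degree $d$.
Its multiples of degree $j$ form a subspace of dimension $\binom{p+j-d-2}{p-2}$.
\end{proof}

\subsection{Regular unimodular triangulations}
The unbounded case of Theorem~\ref{thm:main} applies to lattice polytopes.

\begin{proposition}\label{prop:triangulation}
A regular unimodular triangulation of a $d$-dimensional lattice polytope with at least $d+4$ lattice points has a non-face with at most $2(d+4)/5$ vertices.
\end{proposition}
\begin{proof}
All lattice points $a_1,\dots,a_m\in\Z^d$ of the polytope are vertices of the triangulation.
Choose heights $c_1,\dots,c_m$ that induce it, and put $\lambda_v=(a_v,1)\in\Z^{d+1}$.
The vertices of the resulting polyhedron $Q$ correspond to the maximal simplices.
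Thus $Q$ is a Delzant polyhedron of dimension $d+1$ with Picard number $m-d-1\geq3$, and its underlying complex is the triangulation.
Now apply Theorem~\ref{thm:main}.
\end{proof}

The Stanley--Reisner ideal of such a triangulation is an initial ideal of the toric ideal of the polytope \cite[Chapter~8]{Sturmfels}.
The toric ideal therefore contains a non-zero binomial of degree at most $2(d+4)/5$.
This link between primitive collections and initial ideals was used earlier by Ho\c{s}ten \cite{Hosten}.

\subsection{Neighborly examples with large Picard number}
Being $k$-neighborly does not force the Picard number to be small.
We show this by blowing up a projective space along a cover-free family of coordinate subspaces.
The families we use are the classical ones from the theory of superimposed codes \cite{KautzSingleton,EFF}.

Recall that blowing up the orbit closure corresponding to a face $S$ of $K$ with $|S|\geq2$ preserves non-singularity and projectivity, and adds one vertex $z$.
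The new faces are the sets $\tau\in K$ with $S\not\subseteq\tau$, and the sets $\tau\cup\{z\}$ with $\tau\cup S\in K$ and $S\not\subseteq\tau$.

\begin{lemma}\label{lem:blowup}
Let $k\geq2$, $r\geq1$, and $\ell>kr$.
Let $S_1,\dots,S_t$ be $\ell$-element subsets of $[n+1]$ with $|S_i\cap S_j|\leq r$ for all $i\neq j$.
Assume that $t>k$ or $k\ell\leq n$.
Then blowing up $\CP^n$ successively along $S_1,\dots,S_t$ gives a $k$-neighborly projective toric manifold with Picard number $t+1$.
\end{lemma}
\begin{proof}
Let $K_0$ be the complex of proper subsets of $[n+1]$, and let $K_j$ be the complex after the $j$th blow-up, with new vertex $z_j$.
The set $S_j$ is a face of $K_{j-1}$, because it is a proper subset of $[n+1]$ that contains no other $S_i$.

Let $T\subseteq[n+1]$ and $I\subseteq[t]$ satisfy $|T|+|I|\leq k$.
For $0\leq j\leq t$, put
$$
  \tau_j=T\cup\{z_i\mid i\in I,\ i\leq j\}\cup\bigcup_{i\in I,\ i>j}S_i.
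$$
We must show that $\tau_t\in K_t$.
For each $j\in[t]$, the set $T\cup\bigcup_{i\in I\setminus\{j\}}S_i$ meets $S_j$ in at most $kr<\ell$ elements.
In particular, $S_j\not\subseteq\tau_j$.
If $t>k$, the same estimate for some $j\notin I$ shows that $\tau_0\neq[n+1]$.
If $k\ell\leq n$, this follows from $|\tau_0|\leq k\ell$.
Hence $\tau_0\in K_0$.

Assume that $\tau_{j-1}\in K_{j-1}$.
If $j\notin I$, then $\tau_j=\tau_{j-1}$.
If $j\in I$, then $(\tau_j\setminus\{z_j\})\cup S_j=\tau_{j-1}$.
Since $S_j\not\subseteq\tau_j$, we have $\tau_j\in K_j$ in both cases.
\end{proof}

\begin{example}
Take $n=5$, $k=2$, $r=1$, and the four sets
$$
  \{1,2,3\},\quad\{1,4,5\},\quad\{2,4,6\},\quad\{3,5,6\}.
$$
The first three give a neighborly projective toric fivefold with Picard number $4$.
After renaming the vertices $1,\dots,6,z_1,z_2,z_3$ as $7,2,1,5,9,6,4,8,3$, its underlying complex is the sphere $\mathcal{K}^4_{24}$ found by computer in \cite{CJV}.
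All four sets give a neighborly projective toric fivefold with Picard number~$5$.
\end{example}

\begin{proposition}
Let $k\geq2$, and suppose that $s=\lfloor(n+1)/(6k^2)\rfloor\geq2$.
For every $1\leq p\leq2^s$, there is an $n$-dimensional $k$-neighborly projective toric manifold with Picard number $p$.
\end{proposition}
\begin{proof}
A function $[ks]\to[6k]$ agrees in at least $s$ positions with at most $\binom{ks}{s}(6k)^{ks-s}$ such functions, itself included.
A greedy choice therefore gives at least
$$
  (6k)^s\Big/\binom{ks}{s}\geq(6/e)^s>2^s
$$
functions, any two of which agree in at most $s-1$ positions.
Their graphs are subsets of $[ks]\times[6k]$, which we embed in $[n+1]$.
Apply Lemma~\ref{lem:blowup} to $p-1$ of them, with $\ell=ks$ and $r=s-1$.
\end{proof}

For fixed $k\geq2$, exponential growth is the most that one can have: in a $2$-neighborly non-singular fan the primitive ray vectors are distinct and non-zero modulo $2$, so $n+p\leq2^n-1$.

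We close with two questions that our method does not answer.

\begin{question}
Does \eqref{eq:main} hold for non-projective toric manifolds?
For projective ones, can the constant $2/5$ be replaced by a function of $p$ that tends to zero as $p\to\infty$, up to an additive term depending only on $p$?
\end{question}

\end{document}
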